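\documentclass{amsproc}
\usepackage{amssymb,mathrsfs}
\allowdisplaybreaks

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{d^{\times}\!x}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The spectral fourth moment over the Gaussian field]{On the spectral fourth moment of $L$-functions and the mean Lindel\"of hypothesis over the Gaussian field}
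\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the mean Lindel\"of hypothesis for the fourth moment of central $L$-values on $\PGL_2(\Z[i])\backslash\PGL_2(\C)$ over every rectangle of spectral parameters centered at the origin, however thin. This was conjectured by Z.~Qi. For Maass forms on the Picard manifold it lowers the known bound $T^{4+\eps}$ to $T^{3+\eps}$. When the short side of the rectangle exceeds a fixed power of the long side, we obtain an asymptotic formula with a power saving.
\end{abstract}

\maketitle

\section{Introduction}

Let $u_j$ run through the Hecke--Maass cusp forms for $\mathrm{SL}_2(\Z)$, with spectral parameters $t_j$. A standard consequence of the spectral large sieve \cite{DI} is the estimate
\begin{equation}\label{eq:Q}
\sum_{t_j\leqslant T}\frac{L(1/2,u_j)^4}{L(1,\Sym^2u_j)}\ll T^{2+\eps}.
\end{equation}
There are about $T^2$ terms, so this is as strong as the Lindel\"of hypothesis on average. An estimate of this strength will be called a \emph{mean Lindel\"of bound}.

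Over the Gaussian field the spectral parameter is a pair $(\kappa,p)\in\R\times\Z$, with Plancherel density $\kappa^2+p^2$. The Maass forms on the Picard manifold lie on the axis $p=0$, and the cohomological forms lie on the axis $\kappa=0$. Let $M(K,P)$ be the fourth moment over the rectangle $|\kappa|\leqslant K$, $|p|\leqslant P$; see \eqref{eq:M} below. Having sharpened the large sieve of Watt \cite{Watt}, Qi \cite[\S1.4]{Qi-LS} proved that
\begin{equation}\label{eq:Qi}
M(K,P)\ll (K^2+P^2)^{2+\eps},
\end{equation}
and he conjectured the mean Lindel\"of bound
\begin{equation}\label{eq:conj}
M(K,P)\ll KP\,(K^2+P^2)^{1+\eps}.
\end{equation}
The two agree for squares. For Maass forms, however, \eqref{eq:Qi} gives $T^{4+\eps}$ for a family of size $T^3$, and we know of no better bound in the literature. As Qi points out, even a perfect large sieve inequality for this family would give only $T^{4+\eps}$.

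In this article we prove \eqref{eq:conj} for all $K$ and $P$. We use a reciprocity formula, locate its dual side by means of the holomorphic and the anti-holomorphic Bessel equation, and then let the resulting inequality improve itself.

\subsection{Reciprocity over rational numbers}

Kuznetsov \cite{Kuz} discovered that the weighted form of the moment in \eqref{eq:Q} satisfies a functional equation: it equals a main term plus the same moment with a transformed weight. The formula was corrected and proved by Motohashi \cite{Mot}. One converts the moment into a sum of Kloosterman sums, applies the Vorono\"i formula twice, and returns to the spectrum. An asymptotic formula for the moment is due to Ivi\'c \cite{Ivic}, and a mean Lindel\"of bound on intervals of length $T^{1/3}$ is due to Jutila \cite{Jutila}. For generalizations of the functional equation, see \cite{BLM,HK}.

A Gaussian analogue of this functional equation was proposed in \cite{Qi-LS} as a way to study $M(K,P)$. Yang \cite{Yang} has since obtained a reciprocity formula for fourth moments over any number field, by regularizing inner products of Eisenstein series. We need a version whose Archimedean transform is completely explicit, and we derive one along the lines of Kuznetsov and Motohashi.

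\subsection{Main theorems}

\subsubsection*{Notation}

Let $\OO=\Z[i]$, and let $\zeta(s)$ be the Dedekind zeta function of $\Q(i)$. Put $e[z]=\exp(2\pi i\Re z)$. Let $dz$ be the Lebesgue measure on $\C$ and $d^\times z=dz/|z|^2$. For $s\in\C$ and $\ell\in\Z$, put $\chi_{s,\ell}(z)=|z|^s(z/|z|)^\ell$.

Let $\Pi_c$ be the set of Hecke-invariant irreducible cuspidal subspaces $V$ of the space $L^2(\PGL_2(\OO)\backslash\PGL_2(\C))$. There are no complementary series, so each $V$ is induced from a pair $(\chi_{i\kappa,p},\chi_{i\kappa,p}^{-1})$, where $(\kappa,p)=(\kappa_V,p_V)\in\R\times\Z$ is determined up to sign. The Hecke eigenvalues $\lambda_V(n)$ are real and depend only on the ideal $(n)$. The function $L(s,V)=\sum_{(n)}\lambda_V(n)|n|^{-2s}$ has root number $(-1)^{p_V}$ (see \cite[\S1.1]{Qi-LS} for these facts). Hence
\begin{equation}\label{eq:odd}
L(1/2,V)=0\qquad\text{if $p_V$ is odd}.
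\end{equation}
For $(\kappa,p)\in\R\times4\Z$, let $V=V(\kappa,p)$ be the Eisenstein representation with these parameters, for which $L(s,V)=L(s,\chi_{i\kappa,p})L(s,\chi_{i\kappa,p}^{-1})$. On the whole spectrum $\Pi$ we use the positive measure
\[
\int_\Pi f(V)\,dV=c_0\sum_{V\in\Pi_c}\frac{f(V)}{L(1,\Sym^2V)}+\sum_{p\in4\Z}\int_\R\frac{f(V(\kappa,p))}{|L(1,\chi_{i\kappa,p}^2)|^2}\,d\kappa ,
\]
where $c_0>0$ is the absolute constant for which the sum formula \eqref{eq:sum} holds. Define
\begin{equation}\label{eq:M}
M(K,P)=\int_{|\kappa_V|\leqslant K,\ |p_V|\leqslant P}L(1/2,V)^4\,dV .
\end{equation}

\subsubsection*{The reciprocity formula}

Following \cite{BM-Sum,Qi-Bessel}, put $J_{\nu,p}(z)=J_{\nu+p}(z)J_{\nu-p}(\bar z)$ and
\[
B_{\nu,p}(x)=\frac{\pi^2}{\sin(\pi\nu)}\big(J_{-\nu,-p}(2\pi\sqrt x)-J_{\nu,p}(2\pi\sqrt x)\big),\qquad x\in\C^\times,
\]
the limit being taken when $\nu$ is an integer. Define the Bessel and the Mellin transform
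\[
\sB f(\nu,p)=\int_{\C^\times}f(x)B_{\nu,p}(x)\,\dx,\qquad \wt f(w,\ell)=\int_{\C^\times}f(x)\chi_{w,\ell}(x)\,\dx,
\]
and write $\sB f(V)=\sB f(i\kappa_V,p_V)$. Let
\begin{equation}\label{eq:gamma}
\gamma(s,\ell)=i^{|\ell|}\pi^{1-s}\,\frac{\Gamma((|\ell|+s)/2)}{\Gamma((|\ell|+2-s)/2)} .
\end{equation}
For $\varphi\in C_c^\infty(\C^\times)$, define $\sH\varphi$ by
\begin{equation}\label{eq:H}
\wt{\sH\varphi}(w,\ell)=\gamma(1+w,\ell)^4\,\wt\varphi(-w,-\ell),\qquad \Re w>-1 .
\end{equation}
We shall always use the polar coordinates $x=re^{i\theta}$.

\begin{thm}\label{thm:rec}
There is a polynomial $Q$ of degree $6$, with leading coefficient $\pi^8/(11520\,\zeta(2))$, such that for every $\varphi\in C_c^\infty(\C^\times)$ we have
\begin{equation}\label{eq:rec}
\begin{split}
\int_\Pi L(1/2,V)^4\,\sB\varphi(V)\,dV={}&\int_{\C^\times}\varphi(x)\,|x|\,Q(\log|x|)\,\dx\\
&+\int_\Pi L(1/2,V)^4\,\sB\sH\varphi(V)\,dV+\mathscr E(\varphi),
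\end{split}
\end{equation}
where, for any $\eps>0$,
\begin{equation}\label{eq:E}
\mathscr E(\varphi)\ll_\eps\int_{\C^\times}\big(|\varphi(x)|+|r\partial_r\varphi(x)|\big)\big(|x|^\eps+|x|^{-2}\big)\,\dx .
\end{equation}
\end{thm}

\subsubsection*{The mean Lindel\"of hypothesis}

Our main result is the conjecture \eqref{eq:conj}.

\begin{thm}\label{thm:main}
For all $K,P\geqslant1/2$ and $\eps>0$ we have
\[
M(K,P)\ll_\eps KP\,(K^2+P^2)^{1+\eps}.
\]
\end{thm}

The choices $P=1/2$ and $K=1/2$ give the analogue of \eqref{eq:Q} for Maass forms and for cohomological forms.

\begin{cor}
For $T\geqslant1$ we have
\[
\sum_{\substack{V\in\Pi_c\\ p_V=0,\ |\kappa_V|\leqslant T}}\frac{L(1/2,V)^4}{L(1,\Sym^2V)}\ll_\eps T^{3+\eps},\qquad
\sum_{\substack{V\in\Pi_c\\ \kappa_V=0,\ |p_V|\leqslant T}}\frac{L(1/2,V)^4}{L(1,\Sym^2V)}\ll_\eps T^{3+\eps}.
\]
\end{cor}

\subsubsection*{An asymptotic formula}

For $K,P\geqslant1$ we write throughout
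\[
T=\max\{K,P\},\qquad \Delta=\min\{K,P\}.
\]
A function $h(a,b)\in C_c^\infty(\R^2)$ with $h(-a,-b)=h(a,b)$ is called \emph{admissible} for $(K,P)$ if either $K\geqslant P$ and $h$ vanishes near the line $a=0$, or $K\leqslant P$ and $h$ vanishes near the line $b=0$. Put
\[
I_h(K,P)=\frac1{8\pi^4}\iint_{\R^2}h\Big(\frac\kappa K,\frac pP\Big)(\kappa^2+p^2)\,Q\Big(\log\frac{\kappa^2+p^2}{4\pi^2}\Big)\,d\kappa\,dp .
\]

\begin{thm}\label{thm:asymp}
Let $\delta>0$ and $\Delta\geqslant T^\delta$. If $h$ is admissible for $(K,P)$, then
\[
\int_\Pi L(1/2,V)^4\,h\Big(\frac{\kappa_V}K,\frac{p_V}P\Big)\,dV=I_h(K,P)+O_{h,\delta,\eps}\Big(\frac{T^{3+\eps}}\Delta\Big).
\]
\end{thm}

\begin{rem}
For non-zero $h\geqslant0$ the main term has order $T^3\Delta\log^6T$, so the saving is essentially $\Delta^2$. For a square the error term is essentially the square root of the main term. For bounded $\Delta$ we prove only the upper bound.
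\end{rem}

\subsection{The method}

We first construct a test function with $\sB\varphi(i\kappa,p)\approx(-1)^ph(\kappa/K,p/P)$. The sign is harmless by \eqref{eq:odd}, and it allows $\varphi$ to be a non-oscillating bump. It plays the part of the parity twist that is familiar over $\Q$ (see \cite{Mot,BLM}).

The bump $\varphi$ lies within an angle $1/R$ of the real axis, where $R=T/\Delta$. The transform $\sH$ turns the two Bessel operators into operators of order four, whose top-order terms agree on the real axis. Their difference is therefore small on $\varphi$, while its eigenvalue is $4i\kappa p$. This confines the dual moment to the hyperbolic cross
\[
(1+|\kappa|)(1+|p|)\ll R,
\]
which is covered by $O(\log 2R)$ rectangles of area $O(R)$.

For $\Delta=1$ the dual moment is as large as the original one, and nothing is gained. So we first thicken the rectangle, which makes the dual family smaller. In this way a bound $M(K,P)\ll KP\,T^{b}$ with $b>2$ implies the same bound with a smaller $b$, and the iteration converges to $b=2$.

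A recursion that enlarges a family before dualizing it goes back to Heath-Brown \cite{HB}. The embedding of Maass forms into non-spherical families was used by Qi \cite{Qi-Sym} for the second moment of symmetric square $L$-functions. The mean Lindel\"of bound for that moment was recently proved by Li and Qi \cite{LQ} by a different method.

\section{Preliminaries}

Below, $\eps>0$ is arbitrarily small, $A>0$ is arbitrarily large, and implied constants may depend on both. Sums over $m,n,c$ run over the non-zero elements of $\OO$, while sums over ideals are indicated by $(n)$.

\subsection{The Mellin transform}

The function $\gamma(s,\ell)$ is the Mellin transform of $e[z]$ (see, for instance, \cite[\S4.1]{Qi-BE}). It is even in $\ell$, and its poles are simple and lie at $s=-|\ell|-2k$ for $k=0,1,2,\dots$. From \eqref{eq:gamma} we have
\begin{equation}\label{eq:gamma-rec}
\gamma(s+1,\ell\pm1)=\frac{i(s\pm\ell)}{2\pi}\,\gamma(s,\ell),
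\end{equation}
and, as $s\to0$,
\begin{equation}\label{eq:gamma-0}
\gamma(s,0)\sim 2\pi/s,\qquad \gamma(2+2s,0)\sim-s/\pi .
\end{equation}
If $\Re s$ is bounded and $s$ stays at a fixed distance from the poles, then Stirling's formula gives
\begin{equation}\label{eq:stirling}
\gamma(s,\ell)\ll(1+|\Im s|+|\ell|)^{\Re s-1}.
\end{equation}

Put
\[
D=2x\,\partial/\partial x=r\partial_r-i\partial_\theta,\qquad \bar D=2\bar x\,\partial/\partial\bar x=r\partial_r+i\partial_\theta .
\]
For $\beta>0$, let $\mathscr C(\beta)$ be the space of smooth functions on $\C^\times$ for which the seminorms $\sup|x|^{-\sigma}|D^j\bar D^kf(x)|$ are finite for all $j,k\geqslant0$ and all real $\sigma<\beta$. Negative $\sigma$ are allowed, so these functions decay rapidly at infinity. Smooth truncation in $\log|x|$ shows that $C_c^\infty(\C^\times)$ is dense in $\mathscr C(\beta)$.

The Mellin transforms of the elements of $\mathscr C(\beta)$ are exactly the functions that are holomorphic for $\Re w>-\beta$ and decay rapidly in $(\Im w,\ell)$, uniformly on closed vertical strips. We have
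\begin{equation}\label{eq:inversion}
f(x)=\frac1{4\pi^2i}\sum_{\ell\in\Z}\int_{(\sigma)}\wt f(w,\ell)\chi_{-w,-\ell}(x)\,dw,\qquad\sigma>-\beta,
\end{equation}
and
\begin{equation}\label{eq:rules}
\wt{Df}(w,\ell)=-(w+\ell)\wt f(w,\ell),\qquad \wt{xf}(w,\ell)=\wt f(w+1,\ell+1).
\end{equation}
For $\bar D$ and $\bar x$ the same rules hold with $w-\ell$ and $\ell-1$.

\subsection{The Bessel transform}

We recall from \cite[\S2.2]{Qi-BE} that $B_{\nu,p}(x)$ is $O(|x|^{-|\Re\nu|-\eps})$ at zero and $O(|x|^{-1/2})$ at infinity. Moreover, it is an eigenfunction of the two Bessel operators
\[
\nabla=D^2+4\pi^2x,\qquad \overline\nabla=\bar D^2+4\pi^2\bar x,
\]
with eigenvalues $(\nu+p)^2$ and $(\nu-p)^2$ respectively. In particular, $f\mapsto\sB f(\nu,p)$ is continuous on $\mathscr C(\beta)$ when $|\Re\nu|<\beta$.

\begin{lem}\label{lem:Bessel}
Let $f\in\mathscr C(\beta)$ and $|\Re\nu|<\sigma<\beta$. Then
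\begin{equation}\label{eq:MB}
\sB f(\nu,p)=\frac1{4\pi^2i}\sum_{\ell}\int_{(\sigma)}\wt f(-w,-\ell)\,\gamma(w+\nu,\ell+p)\,\gamma(w-\nu,\ell-p)\,dw,
\end{equation}
\begin{equation}\label{eq:DE}
\sB\nabla f(\nu,p)=(\nu+p)^2\,\sB f(\nu,p),\qquad \sB\overline\nabla f(\nu,p)=(\nu-p)^2\,\sB f(\nu,p).
\end{equation}
For real $\kappa$ we have $\sB f(i\kappa,p)\ll(1+|\kappa|+|p|)^{-A}$, where the implied constant is bounded by a continuous seminorm of $f$.
\end{lem}

\begin{proof}
For $f\in C_c^\infty(\C^\times)$, the formula \eqref{eq:MB} is the known fact that $B_{\nu,p}$ is the kernel of the local functional equation for $\mathrm{GL}_2(\C)$; see \cite[\S\S3, 15.3]{Qi-Bessel} or \cite{BM-Note}. For such $f$, \eqref{eq:DE} follows by partial integration. Both extend to $\mathscr C(\beta)$ by continuity. If $0<\sigma<\min\{1,\beta\}$, then \eqref{eq:MB} and \eqref{eq:stirling} bound $\sB f(i\kappa,p)$ uniformly in $(\kappa,p)$. On applying this to $\nabla^jf$ we get the last assertion.
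\end{proof}

We also need the integral representation in \cite[Theorem 12.1]{BM-Sum}, in the form given in \cite[\S4]{Qi-LS}. For real $\kappa$,
\begin{equation}\label{eq:intrep}
B_{i\kappa,p}(z^2)=\int_\R\bigg(\int_0^{2\pi}e[2z\cosh(y+i\omega)]\,e^{2ip\omega}\,d\omega\bigg)e^{2i\kappa y}\,dy .
\end{equation}
The inner integral is $O_p(e^{-|y|/2})$, locally uniformly in $z\neq0$.

\subsection{The sum formula}

Let
\[
S(m,n;c)=\sideset{}{^*}\sum_{a\,(\mathrm{mod}\,c)}e\Big[\frac{am+a^{-1}n}c\Big],
\]
where $a$ runs over the invertible classes and $a^{-1}$ is the inverse modulo $c$. For $f\in C_c^\infty(\C^\times)$, the sum formula of Bruggeman and Motohashi \cite[Theorem 13.1]{BM-Sum} gives
\begin{equation}\label{eq:sum}
\sum_{\epsilon\in\{1,i\}}\sum_c\frac{S(m,\epsilon n;c)}{|c|^2}f\Big(\frac{\epsilon mn}{c^2}\Big)=\frac1{\pi^2}\int_\Pi\lambda_V(m)\lambda_V(n)\,\sB f(V)\,dV .
\end{equation}
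Their formula is for $\mathrm{PSL}_2(\OO)$, and we have applied it to the even function $z\mapsto f(z^2/4\pi^2)$. As in \cite[\S3]{Qi-LS}, the sum over $\epsilon$ selects the spectrum of $\PGL_2(\OO)$, and the Rankin--Selberg method identifies the cuspidal weights with a constant multiple of $1/L(1,\Sym^2V)$.

The measure $dV$ has polynomial growth in $|\kappa_V|+|p_V|$ (see \cite[Theorem 1]{Qi-LS}). By Lemma \ref{lem:Bessel} and the trivial bound $|S(m,n;c)|\leqslant|c|^2$, both sides of \eqref{eq:sum} are continuous on $\mathscr C(\beta)$ if $\beta>1$. Hence \eqref{eq:sum} holds on this space as well.

\subsection{The Estermann function}

Let $\tau(n)$ be the number of ideal divisors of $n$. For $(a,c)=1$ and $\Re s>2$, define
\[
E(s,\ell;a/c)=\sum_n\tau(n)\,e[an/c]\,\chi_{-s,-\ell}(n).
\]

\begin{lem}\label{lem:Est}
The functions $E(s,\ell;a/c)$ with $\ell\neq0$, and the function
\[
E(s,0;a/c)-4|c|^{2-2s}\zeta(s/2)^2,
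\]
are entire. For fixed $c$ they grow polynomially in $(\Im s,\ell)$ on vertical strips. We have
\begin{equation}\label{eq:Est}
E(s,\ell;a/c)=\gamma(2-s,\ell)^2\,\chi_{1-s,-\ell}(c^2)\,E(2-s,-\ell;-a^{-1}/c).
\end{equation}
\end{lem}

\begin{proof}
Let $Z_b=\sum_{n\equiv b\,(\mathrm{mod}\,c)}\chi_{-s,-\ell}(n)$. This is an Epstein zeta function (see \cite[Chapter I, \S5]{Siegel}). It is entire, apart from a simple pole at $s=2$ when $\ell=0$, whose residue does not depend on $b$. For $\Re s<0$ its functional equation reads
\[
Z_b=|c|^{-2}\gamma(2-s,\ell)\sum_{m}e[-mb/c]\,\chi_{s-2,\ell}(m/c).
\]
Now
\[
4E(s,\ell;a/c)=\sum_{b_1,b_2\,(\mathrm{mod}\,c)}e[ab_1b_2/c]\,Z_{b_1}Z_{b_2},
\]
and
\[
\sum_{b_1,b_2\,(\mathrm{mod}\,c)}e[(ab_1b_2-m_1b_1-m_2b_2)/c]=|c|^2e[-a^{-1}m_1m_2/c].
\]
This proves \eqref{eq:Est}. By orthogonality we also have
\[
4E(s,\ell;a/c)=|c|^2Z_0^2+\sum_{b_1,b_2}e[ab_1b_2/c](Z_{b_1}-Z_0)(Z_{b_2}-Z_0).
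\]
The last sum is entire, and $Z_0=4|c|^{-s}\zeta(s/2)$ when $\ell=0$. The growth estimate follows from \eqref{eq:stirling} and the Phragm\'en--Lindel\"of principle.
\end{proof}

\section{More on the Bessel transform}

Let $1\leqslant R\leqslant T$. We say that $\varphi\in C_c^\infty(\C^\times)$ is \emph{of type $(T,R)$} if it is supported where
\[
r\asymp T^2,\qquad |\sin\theta|\ll1/R,
\]
and satisfies $(r\partial_r)^j\partial_\theta^k\varphi\ll_{j,k}R^k$ for all $j,k\geqslant0$. All estimates below depend on $\varphi$ only through these implied constants. The operators $r\partial_r$ and $R^{-1}\partial_\theta$ preserve this class, and so does multiplication by $e^{\pm i\theta}$, $T^2/r$ or $R\sin\theta$. For bounded $\Re w$, partial integration gives
\begin{equation}\label{eq:type}
\wt\varphi(w,\ell)\ll\frac{T^{2\Re w}}R\,(1+|\Im w|)^{-A}\Big(1+\frac{|\ell|}R\Big)^{-A}.
\end{equation}

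\subsection{Differential equations for the dual weight}

\begin{lem}\label{lem:intertwine}
Put
\[
\nabla^\sharp=D^2+\frac1{4\pi^2x}(D-1)^4,\qquad \overline\nabla{}^\sharp=\bar D^2+\frac1{4\pi^2\bar x}(\bar D-1)^4 .
\]
Then $\nabla\sH=\sH\nabla^\sharp$ and $\overline\nabla\sH=\sH\overline\nabla{}^\sharp$ on $C_c^\infty(\C^\times)$. If $\varphi$ is of type $(T,R)$, then so are
\[
R^{-2}\,\nabla^\sharp\varphi\qquad\text{and}\qquad R^{-1}\big(\nabla^\sharp-\overline\nabla{}^\sharp\big)\varphi .
\]
\end{lem}

\begin{proof}
By \eqref{eq:H} and \eqref{eq:rules} we have $D\sH=-\sH D$. By \eqref{eq:gamma-rec}, the Mellin transform of $x\,\sH\varphi$ is
\[
\gamma(2+w,\ell+1)^4\,\wt\varphi(-w-1,-\ell-1)=\gamma(1+w,\ell)^4\Big(\frac{1+w+\ell}{2\pi}\Big)^4\wt\varphi(-w-1,-\ell-1).
\]
By \eqref{eq:rules}, this is also the Mellin transform of $(2\pi)^{-4}\sH\big(x^{-1}(D-1)^4\varphi\big)$. Thus $\nabla\sH=\sH\nabla^\sharp$, and the conjugate identity is proved in the same way.

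The assertion on $R^{-2}\nabla^\sharp$ holds because $R^4/T^2\leqslant R^2$. For the difference we have
\[
\nabla^\sharp-\overline\nabla{}^\sharp=-4i\,r\partial_r\partial_\theta+\frac1{4\pi^2r}\Big(e^{-i\theta}(r\partial_r-1-i\partial_\theta)^4-e^{i\theta}(r\partial_r-1+i\partial_\theta)^4\Big).
\]
The first term costs a factor $R$. Inside the large parentheses, the term of order four in $\partial_\theta$ is $-2i\sin\theta\,\partial_\theta^4$, which costs $R^3$. All the other terms there have order at most three in $\partial_\theta$. So the second term costs $R^3/T^2\leqslant R$.
\end{proof}

\begin{prop}\label{prop:dual}
If $\varphi$ is of type $(T,R)$, then for $(\kappa,p)\in\R\times\Z$ we have
\[
\sB\sH\varphi(i\kappa,p)\ll\frac{T^\eps}{R\,(1+|\kappa|+|p|)}\bigg(1+\frac{(1+|\kappa|)(1+|p|)}R\bigg)^{-A}.
\]
\end{prop}

\begin{proof}
Put $N=1+|\kappa|+|p|$. Since $\sH\varphi\in\mathscr C(1)$, the formula \eqref{eq:MB} gives
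\[
\sB\sH\varphi(i\kappa,p)=\frac1{4\pi^2i}\sum_\ell\int_{(\eps)}\wt\varphi(w,\ell)\,\gamma(1-w,\ell)^4\prod_\pm\gamma(w\pm i\kappa,\ell\pm p)\,dw .
\]
By \eqref{eq:stirling}, $\gamma(1-w,\ell)$ is bounded. One of the two numbers $1+|\Im w\pm\kappa|+|\ell\pm p|$ is at least $N$, so the product is
\[
\ll N^{\eps-1}\sum_\pm(1+|\ell\pm p|)^{\eps-1}.
\]
On treating $|\ell\pm p|\leqslant R$ and $|\ell\pm p|>R$ separately, we find that
\[
\sum_\ell(1+|\ell|/R)^{-2}(1+|\ell\pm p|)^{\eps-1}\ll R^\eps .
\]
Hence \eqref{eq:type} yields
\begin{equation}\label{eq:base}
\sB\sH\varphi(i\kappa,p)\ll T^{3\eps}R^{-1}N^{\eps-1}.
\end{equation}

By Lemma \ref{lem:intertwine}, we may apply \eqref{eq:base} to $R^{-2j}(\nabla^\sharp)^j\varphi$ and to $R^{-j}(\nabla^\sharp-\overline\nabla{}^\sharp)^j\varphi$ for any $j$. By \eqref{eq:DE}, this multiplies the left side by $((i\kappa+p)/R)^{2j}$ and by $(4i\kappa p/R)^j$ respectively. Therefore the right side of \eqref{eq:base} may be multiplied by $(1+N/R+|\kappa p|/R)^{-A}$. Since $N+|\kappa p|=(1+|\kappa|)(1+|p|)$ and $N^\eps\leqslant T^\eps(1+N/R)^\eps$, the proposition follows.
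\end{proof}

\subsection{Choice of the test function}

\begin{lem}\label{lem:test}
Let $\delta>0$ and $\Delta\geqslant T^\delta/2$, and let $h$ be admissible for $(K,P)$. Define $\varphi$ by
\[
\varphi(z^2)=|z|^2\,h\Big(\frac{2\pi\Im z}K,\frac{2\pi\Re z}P\Big).
\]
Then $T^{-2}\varphi$ is of type $(T,T/\Delta)$, and
\begin{equation}\label{eq:test}
\sB\varphi(i\kappa,p)=(-1)^ph\Big(\frac\kappa K,\frac pP\Big)+O_{h,\delta}\bigg(\frac1{\Delta^2}\Big(1+\frac{|\kappa|}K+\frac{|p|}P\Big)^{-A}\bigg),
\end{equation}
\begin{equation}\label{eq:mainterm}
\int_{\C^\times}\varphi(x)\,|x|\,Q(\log|x|)\,\dx=I_h(K,P).
\end{equation}
\end{lem}

\begin{proof}
The function $\varphi$ is well defined because $h$ is even. On its support we have $|z|\asymp T$ by admissibility, and $|\sin\theta|=2|\Re z\,\Im z|/|z|^2\ll\Delta/T$. In the variables $a=2\pi\Im z/K$ and $b=2\pi\Re z/P$,
\[
2r\partial_r=a\partial_a+b\partial_b,\qquad 2\partial_\theta=(P/K)\,b\partial_a-(K/P)\,a\partial_b .
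\]
This proves the first assertion. The identity $\int f(x)\,\dx=2\int f(z^2)\,d^\times z$ gives \eqref{eq:mainterm}.

By the same identity, $\sB\varphi(i\kappa,p)=2\int h(a,b)B_{i\kappa,p}(z^2)\,dz$. We insert \eqref{eq:intrep} and replace $\omega$ by $\omega+\pi/2$. This produces the factor $(-1)^p$ and turns $\cosh(y+i\omega)$ into $i\sinh(y+i\omega)$. Let $\hat h(u,v)=\iint h(a,b)e^{-i(au+bv)}\,da\,db$. Integrating over $z$ first, we obtain
\[
\sB\varphi(i\kappa,p)=(-1)^p\frac{KP}{\pi^2}\int_\R\int_{-\pi/2}^{\pi/2}\hat h(2K\sinh y\cos\omega,\,2P\cosh y\sin\omega)\,e^{2i(\kappa y+p\omega)}\,d\omega\,dy,
\]
because the integrand has period $\pi$ in $\omega$.

Let $\psi(y,\omega)$ be a smooth even function supported in $[-1,1]^2$ and equal to $1$ near the origin. Split the integral according to $1=\psi+(1-\psi)$. In the second part $|\sinh(y+i\omega)|\gg\cosh y$, so the argument of $\hat h$ has size $\gg T^\delta\cosh y$, whereas a derivative in $y$ or $\omega$ costs $O(T\cosh y)$. The amplitude extends smoothly and periodically in $\omega$. By partial integration, this part is $O(T^{-A}(1+|\kappa|+|p|)^{-A})$.

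For the first part put
\[
G(u,v;y,\omega)=\psi(y,\omega)\,\hat h\Big(u\,\frac{\sinh y}y\cos\omega,\ v\,\frac{\sin\omega}\omega\cosh y\Big).
\]
After the change of variables $u=2Ky$, $v=2P\omega$, this part equals
\begin{equation}\label{eq:G}
\frac{(-1)^p}{4\pi^2}\iint_{\R^2}G\Big(u,v;\frac u{2K},\frac v{2P}\Big)e^{i(\kappa u/K+pv/P)}\,du\,dv .
\end{equation}
The coefficients of $u$ and $v$ in the definition of $G$ are bounded below on the support of $\psi$. So all derivatives of $G$ decay rapidly in $(u,v)$, uniformly for $(y,\omega)\in\R^2$. Since $G$ is even in $(y,\omega)$, Taylor's formula gives
\[
G=\hat h(u,v)+y^2G_1+y\omega G_2+\omega^2G_3,
\]
where the $G_j$ have the same decay. Therefore every Schwartz seminorm of the function $G(u,v;u/2K,v/2P)-\hat h(u,v)$ is $O(\Delta^{-2})$. Now \eqref{eq:test} follows from \eqref{eq:G} by Fourier inversion.
\end{proof}

\section{Proof of Theorem \ref{thm:rec}}

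Let $\varphi\in C_c^\infty(\C^\times)$. For $\mathbf s=(s_1,s_2)$ with $\Re s_j>-1$, define $\Phi_{\mathbf s}$ by
\begin{equation}\label{eq:Phi}
\wt\Phi_{\mathbf s}(w,\ell)=\gamma(1+s_1+w,\ell)^2\,\gamma(1+s_2+w,\ell)^2\,\wt\varphi(-w-s_1-s_2,-\ell).
\end{equation}
Then $\Phi_{\mathbf s}\in\mathscr C(1+\min\Re s_j)$, it depends holomorphically on $\mathbf s$, and $\Phi_{\mathbf 0}=\sH\varphi$. For $f=\varphi$ or $f=\Phi_{\mathbf s}$, put
\begin{align*}
\mathscr K(f;\mathbf s)&=\sum_{m_1,m_2,c}\frac{\tau(m_1)\tau(m_2)}{|m_1|^{1+s_1}|m_2|^{1+s_2}}\,\frac{S(m_1,m_2;c)}{|c|^2}\,f\Big(\frac{m_1m_2}{c^2}\Big),\\
\mathscr M(f;\mathbf s)&=\int_\Pi L\Big(\frac{1+s_1}2,V\Big)^2L\Big(\frac{1+s_2}2,V\Big)^2\,\sB f(V)\,dV .
\end{align*}
By Lemma \ref{lem:Bessel} and the convexity bound, the integral $\mathscr M(f;\mathbf s)$ converges and is holomorphic as long as $\Re s_1,\Re s_2\neq1$.

\subsection{Reciprocity in the region of absolute convergence}

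Assume that $3<\Re s_j<4$ and $s_1\neq s_2$. As $f(x)\ll\min\{1,|x|^2\}$, the $c$-sum in $\mathscr K(f;\mathbf s)$ is $O(|m_1m_2|)$ by trivial estimation. So the triple series converges absolutely. We apply \eqref{eq:sum}, together with
\[
\sum_m\frac{\tau(m)\lambda_V(m)}{|m|^{1+s}}=\frac{4L((1+s)/2,V)^2}{\zeta(1+s)} .
\]
The trivial bound $\lambda_V(m)\ll|m|^{1+\eps}$ justifies the interchange of sums and integral, and the sum over $\epsilon$ merely doubles $\mathscr K$. Hence
\begin{equation}\label{eq:KM}
\zeta(1+s_1)\zeta(1+s_2)\,\mathscr K(f;\mathbf s)=\frac8{\pi^2}\,\mathscr M(f;\mathbf s).
\end{equation}

On the other hand, by \eqref{eq:inversion}, the contribution of a single $c$ to $\mathscr K(\varphi;\mathbf s)$ is
\[
\frac1{4\pi^2i|c|^2}\sum_\ell\int_{(0)}\wt\varphi(u,\ell)\chi_{u,\ell}(c^2)\sideset{}{^*}\sum_{a\,(\mathrm{mod}\,c)}E\Big(1+s_1+u,\ell;\frac ac\Big)E\Big(1+s_2+u,\ell;\frac{a^{-1}}c\Big)\,du .
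\]
We move the contour to $\Re u=-6$, apply \eqref{eq:Est} twice, and expand the Dirichlet series. The integrand becomes
\[
\wt\varphi(u,\ell)\prod_{j=1,2}\gamma(1-s_j-u,\ell)^2\sum_{m_1,m_2}\frac{\tau(m_1)\tau(m_2)S(m_1,m_2;c)}{|m_1|^{1+s_2}|m_2|^{1+s_1}}\,\chi_{u+s_1+s_2,\ell}\Big(\frac{m_1m_2}{c^2}\Big).
\]
Put $w=-u-s_1-s_2$, replace $\ell$ by $-\ell$, and interchange $m_1$ and $m_2$. By \eqref{eq:Phi}, the shifted integral is then the contribution of $c$ to $\mathscr K(\Phi_{\mathbf s};\mathbf s)$.

The poles that we have crossed lie at $u=1-s_1$ and $u=1-s_2$, with $\ell=0$. By Lemma \ref{lem:Est}, the first of them contributes
\begin{equation}\label{eq:res-c}
\frac2\pi\Res_{u=1-s_1}\wt\varphi(u,0)\,\zeta\Big(\frac{1+s_1+u}2\Big)^2\,\frac{E_c(1+s_2+u)}{|c|^{2+2s_1}},
\end{equation}
where $E_c(z)=\sum_a^*E(z,0;a/c)$. The usual evaluation of the Ramanujan sum gives
\[
E_c(z)=4\zeta(z/2)^2\sum_{(d)\mid(c)}\mu(c/d)\,|d|^{2-z}\prod_{\mathfrak p^k\parallel d}\big(k+1-k\,\mathrm N\mathfrak p^{-z/2}\big).
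\]
The finite sum here is $O(|c|^{2+\eps})$ for $\Re z>0$. Since $\Re(2+s_2-s_1)>0$, we may sum \eqref{eq:res-c} over $c$ under the residue. We have
\[
\sum_c\frac{E_c(z)}{|c|^{2+2s_1}}=\frac{16}{\zeta(1+s_1)}\sum_{(n)}\frac{\tau(n)}{|n|^z}\sum_{(d)\mid(n)}\frac1{|d|^{2s_1}}=\frac{16\,\zeta(z/2)^2\zeta(z/2+s_1)^2}{\zeta(1+s_1)\zeta(z+s_1)}
\]
for $\Re z>2$, and the outer equality persists for $\Re z>0$ by continuation. Define
\[
Y_1(u;\mathbf s)=\frac{\zeta(1+s_2)}{\zeta(1+u+s_1+s_2)}\,\zeta\Big(\frac{1+u+s_1}2\Big)^2\zeta\Big(\frac{1+u+s_2}2\Big)^2\zeta\Big(\frac{1+u+2s_1+s_2}2\Big)^2,
\]
and define $Y_2$ by interchanging $s_1$ and $s_2$. In view of \eqref{eq:KM}, we have proved that
\begin{equation}\label{eq:rec1}
\mathscr M(\varphi;\mathbf s)-\mathscr M(\Phi_{\mathbf s};\mathbf s)=4\pi\sum_{j=1,2}\Res_{u=1-s_j}Y_j(u;\mathbf s)\,\wt\varphi(u,0).
\end{equation}
The right side is meromorphic on $\C^2$, so \eqref{eq:rec1} holds throughout $\Re s_1,\Re s_2>1$.

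\subsection{Analytic continuation}

The only part of $\mathscr M(f;\mathbf s)$ that is not holomorphic across $\Re s_j=1$ is the Eisenstein integral with $p=0$, namely
\[
\frac1i\int_{(0)}Z(\nu;\mathbf s)\,\sB f(\nu,0)\,d\nu,\qquad Z(\nu;\mathbf s)=\frac{\prod_{j=1,2}\prod_\pm\zeta((1+s_j\pm\nu)/2)^2}{\zeta(1+\nu)\zeta(1-\nu)} .
\]
The integrand is even in $\nu$, and $1/\zeta(1\pm\nu)$ is holomorphic near the imaginary axis.

We let $s_1$ and $s_2$ cross the line $\Re s=1$ at two distinct points of the upper half-plane. To do so, we indent the contour slightly, keeping the poles $\nu=1-s_j$ on its left and the poles $\nu=s_j-1$ on its right. When the contour is straightened again, we collect
\[
4\pi\sum_j\Res_{\nu=1-s_j}Z(\nu;\mathbf s)\,\sB f(\nu,0).
\]
Note that $\sB f(\nu,0)$ is holomorphic in $(\nu,\mathbf s)$ for $|\Re\nu|<1+\min\Re s_j$. Consequently, as meromorphic functions on $0<\Re s_1,\Re s_2<1$,
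\begin{equation}\label{eq:rec2}
\begin{split}
&\mathscr M(\varphi;\mathbf s)-\mathscr M(\Phi_{\mathbf s};\mathbf s)\\
&\quad=4\pi\sum_{j=1,2}\Res_{\nu=1-s_j}\Big\{Y_j(\nu;\mathbf s)\wt\varphi(\nu,0)+Z(\nu;\mathbf s)\big(\sB\Phi_{\mathbf s}(\nu,0)-\sB\varphi(\nu,0)\big)\Big\}.
\end{split}
\end{equation}

Fix a small $\eta>0$, and suppose that $|\nu-1|<3\eta$ and $|s_j|<3\eta$. In \eqref{eq:MB}, with $p=0$, move the contour to $\Re w=4\eta$. The only pole crossed is at $w=\nu$, $\ell=0$. By \eqref{eq:gamma-0},
\begin{equation}\label{eq:split}
\sB f(\nu,0)=\gamma(2\nu,0)\wt f(-\nu,0)+\sB^\flat f(\nu),
\end{equation}
where
\[
\sB^\flat f(\nu)=\frac1{4\pi^2i}\sum_\ell\int_{(4\eta)}\wt f(-w,-\ell)\,\gamma(w+\nu,\ell)\,\gamma(w-\nu,\ell)\,dw .
\]
For $f=\Phi_{\mathbf s}$ this is valid when $\Re\nu<1+\min\Re s_j$, which covers the values that occur in \eqref{eq:rec2}. The function $\sB^\flat f(\nu)$ is holomorphic on the whole polydisc in $(\nu,\mathbf s)$, and $\wt f(-\nu,0)$ is meromorphic there by \eqref{eq:Phi}.

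\subsection{Conclusion}

Take $\mathbf s=(t,2t)$ and $\nu=1+v$. By \eqref{eq:split}, the right side of \eqref{eq:rec2} is $\mathscr P(t)+\mathscr R(t)$, where
\begin{align*}
\mathscr P(t)&=4\pi\sum_{j}\Res_{v=-s_j}\Big\{Y_j(1+v;\mathbf s)\,\wt\varphi(1+v,0)+W(v;\mathbf s)\,\wt\varphi(1+v-3t,0)\Big\},\\
\mathscr R(t)&=4\pi\sum_j\Res_{\nu=1-s_j}Z(\nu;\mathbf s)\Big\{\sB^\flat\Phi_{\mathbf s}(\nu)-\sB^\flat\varphi(\nu)-\gamma(2\nu,0)\wt\varphi(-\nu,0)\Big\},
\end{align*}
with
\[
W(v;\mathbf s)=Z(1+v;\mathbf s)\,\gamma(2+2v,0)\,\gamma(s_1-v,0)^2\,\gamma(s_2-v,0)^2 .
\]
Since $\zeta(0)=-1/4\neq0$ and $\eta$ is small, the only poles in $v$ that occur are among $\pm t$, $\pm2t$, $-4t$ and $-5t$. Thus $\mathscr P$ and $\mathscr R$ are meromorphic near the disc $|t|\leqslant\eta$, with no pole other than $t=0$. The left side of \eqref{eq:rec2} is holomorphic there, so it equals $\mathscr P+\mathscr R$ on the punctured disc. Its value at $t=0$ is the difference of the two moments in \eqref{eq:rec}, and it is the mean of $\mathscr P+\mathscr R$ over the circle $|t|=\eta$.

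We first compute the mean of $\mathscr P$. Write $L=\log|x|$ and insert
\[
\wt\varphi(1+v,0)=\int_{\C^\times}\varphi(x)\,|x|\,e^{vL}\,\dx .
\]
Put $v=ty$ and $C=\pi^8/(64\,\zeta(2))$. The residue of $\zeta(s)$ at $s=1$ is $\pi/4$. So, by \eqref{eq:gamma-0}, as $t\to0$,
\begin{align*}
4\pi t^7\,Y_1&\to\frac C{2(y+1)^2(y+2)^2(y+4)^2},\\
4\pi t^7\,Y_2&\to\frac C{(y+1)^2(y+2)^2(y+5)^2},\\
4\pi t^7\,W&\to\frac{4Cy}{(y^2-1)^2(y^2-4)^2},
\end{align*}
uniformly on small circles around $y=-1$ and $y=-2$. Expand $e^{tyL}$ and $e^{t(y-3)L}$ in powers of $L$. Since $dv=t\,dy$, the coefficient of $L^k$ in the sum of residues is $O(|t|^{k-6})$, and its mean vanishes for $k>6$. Hence the mean of $\mathscr P$ is
\[
\int_{\C^\times}\varphi(x)\,|x|\,Q(L)\,\dx
\]
for a polynomial $Q$ of degree at most $6$. The coefficients of $Q$ are constant terms of Laurent expansions in $t$, so they depend on neither $\varphi$ nor $\eta$. On evaluating the residues of the three rational functions above, multiplied by $y^6$, $y^6$ and $(y-3)^6$ respectively, we find that the coefficient of $L^6$ is
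\[
\frac C{6!}\Big(-\frac{13}{27}-\frac{320}{27}+\frac{49}3\Big)=\frac{4C}{6!}=\frac{\pi^8}{11520\,\zeta(2)} .
\]

Thus \eqref{eq:rec} holds, with $\mathscr E(\varphi)$ equal to the mean of $\mathscr R$. Let $|t|=\eta$, and write each residue in $\mathscr R(t)$ as an integral over a circle of radius $\eta/2$. On these circles $|\nu-1|\leqslant5\eta/2$, and $Z(\nu;\mathbf s)$ and $\gamma(2\nu,0)$ are $O_\eta(1)$. For $\Re w=4\eta$, \eqref{eq:stirling} gives
\[
\gamma(1+s_j-w,\ell)\ll1,\qquad \gamma(w+\nu,\ell)\gamma(w-\nu,\ell)\ll_\eta(1+|\Im w|+|\ell|)^{8\eta-2}.
\]
All the values $\wt\varphi(u,\ell)$ that occur in $\mathscr R(t)$ have $-2\leqslant\Re u\leqslant7\eta$. One partial integration shows that they are
\[
\ll\frac1{1+|\Im u|}\int_{\C^\times}\big(|\varphi|+|r\partial_r\varphi|\big)\big(|x|^{7\eta}+|x|^{-2}\big)\,\dx .
\]
Since
\[
\sum_\ell\int_\R(1+|y|)^{-1}(1+|y|+|\ell|)^{8\eta-2}\,dy<\infty
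\]
and $\eta$ is arbitrarily small, we obtain \eqref{eq:E}. This completes the proof of Theorem \ref{thm:rec}.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:asymp}}

Call a number $b\geqslant2$ a \emph{valid exponent} if
\begin{equation}\label{eq:hyp}
M(K,P)\ll_b KP\,(K+P)^b\qquad\text{for all }K,P\geqslant1 .
\end{equation}
Valid exponents exist, by \eqref{eq:Qi} or simply by the convexity bound. Recall that $L(1/2,V)$ is real, so that $L(1/2,V)^4\geqslant0$ and $M(K,P)$ increases with $K$ and $P$.

\subsection{The smoothed moment}

\begin{prop}\label{prop:smooth}
Let $b$ be a valid exponent, $\delta>0$ and $\Delta\geqslant T^\delta/2$. If $h$ is admissible for $(K,P)$, then
\[
\int_\Pi L(1/2,V)^4\,h\Big(\frac{\kappa_V}K,\frac{p_V}P\Big)\,dV=I_h(K,P)+O_{b,h,\delta,\eps}\Big(\frac{T^{b+1+\eps}}\Delta\Big).
\]
\end{prop}

\begin{proof}
Apply Theorem \ref{thm:rec} to the function $\varphi$ of Lemma \ref{lem:test}, and put $R=T/\Delta$. By \eqref{eq:test} and \eqref{eq:odd}, the left side of \eqref{eq:rec} is the moment in the proposition, up to an error
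\[
\ll\frac1{\Delta^2}\sum_{j\geqslant0}2^{-jA}M(2^jK,2^jP)\ll\frac{T^{b+1}}\Delta .
\]
The first term on the right of \eqref{eq:rec} is $I_h(K,P)$ by \eqref{eq:mainterm}. Since $T^{-2}\varphi$ is of type $(T,R)$, the bound \eqref{eq:E} gives
\[
\mathscr E(\varphi)\ll T^{2+\eps}/R=T^{1+\eps}\Delta\leqslant T^{3+\eps}/\Delta .
\]

It remains to estimate the dual moment. Divide the spectrum into the sets
\[
K_1\leqslant1+|\kappa_V|<2K_1,\qquad P_1\leqslant1+|p_V|<2P_1,
\]
where $K_1,P_1\geqslant1$ are powers of $2$. We use Proposition \ref{prop:dual}, then \eqref{eq:hyp} and the inequality $K_1+P_1\leqslant2K_1P_1$. The dual moment is
\begin{align*}
&\ll\frac{T^{2+\eps}}R\sum_{K_1,P_1}\frac{M(2K_1,2P_1)}{K_1+P_1}\Big(1+\frac{K_1P_1}R\Big)^{-A}\\
&\ll\frac{T^{2+\eps}}R\sum_{K_1,P_1}(K_1P_1)^b\Big(1+\frac{K_1P_1}R\Big)^{-A}\ll T^{2+2\eps}R^{b-1}=\frac{T^{b+1+2\eps}}{\Delta^{b-1}} .
\end{align*}
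This is acceptable because $b\geqslant2$.
\end{proof}

\subsection{The recursion}

\begin{lem}\label{lem:recursion}
Let $b>2$ be a valid exponent, and put $\delta=\min\{1,b/2-1\}$. Then $b-\delta+\eps$ is a valid exponent for every $\eps>0$.
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{eq:thick}
M(K,P)\ll T^{3+\eps}\Delta+T^{b+1+\eps}/\Delta\qquad\text{if }\Delta\geqslant T^\delta .
\end{equation}
Starting from $(K,P)$, halve the larger of the two numbers repeatedly, until both are less than $2$. This decomposes the rectangle into $O(\log2T)$ shells and a bounded rectangle, and the latter contributes $O(1)$.

Let $(K',P')$ be one of the pairs that occur, with maximum $T'$ and minimum $\Delta'$. Then $\Delta'\geqslant1$, and either $\Delta'=\Delta$ or $\Delta'\geqslant T'/2$. In both cases
\[
\Delta'\geqslant (T')^{\delta}/2,\qquad (T')^{3}\Delta'\leqslant T^3\Delta,\qquad (T')^{b+1}/\Delta'\leqslant2T^{b+1}/\Delta .
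\]
If $K'\geqslant P'$, then the corresponding shell is $K'/2<|\kappa|\leqslant K'$, $|p|\leqslant P'$. Its indicator function is majorized by $h(\kappa/K',p/P')$ for one fixed admissible $h\geqslant0$. The case $K'<P'$ is symmetric. Since $I_h(K',P')\ll (T')^{3+\eps}\Delta'$, Proposition \ref{prop:smooth} gives \eqref{eq:thick}.

Now let $K,P\geqslant1$ be arbitrary. We enlarge the smaller of them from $\Delta$ to $\Delta_1=\max\{\Delta,T^\delta\}$. Then $T^\delta\leqslant\Delta_1\leqslant\min\{T,T^\delta\Delta\}$. By monotonicity and \eqref{eq:thick},
\[
M(K,P)\ll T^{3+\delta+\eps}\Delta+T^{b+1-\delta+\eps}\ll T\Delta\cdot T^{b-\delta+\eps},
\]
because $2+\delta\leqslant b-\delta$. As $T\Delta=KP$, the lemma follows.
\end{proof}

\subsection{Conclusion}

Let $b_0$ be the infimum of the valid exponents, and suppose that $b_0>2$. For a valid exponent $b$ sufficiently close to $b_0$, Lemma \ref{lem:recursion} produces a valid exponent smaller than $b_0$, which is absurd. Hence $2+\eps$ is valid for every $\eps>0$. This proves Theorem \ref{thm:main} for $K,P\geqslant1$, and the range $K,P\geqslant1/2$ follows by monotonicity. Finally, Theorem \ref{thm:asymp} is Proposition \ref{prop:smooth} with $b=2+\eps$.

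\end{document}
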